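\documentclass[11pt]{article}
\usepackage[a4paper,margin=24mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\Z}{\mathbb Z}
\newcommand{\M}{\mathcal M}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\title{A short proof of the Golomb--Welch conjecture\\
for all but finitely many parameters}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Chen, Huang and Luo recently proved that the Lee ball $B_n(r)$ does not
tile $\Z^n$ when $n\ge3$ and $r\ge2$. We give a short proof, checkable by
hand, for every $r\ge18$ and every $n\ge3$, and for every smaller radius
$r\ge2$ in all sufficiently large dimensions. The centre set is arbitrary.
The polynomial certificates of the original proof are replaced by the
difference of two counting identities and one induction. This does not
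recover the full theorem: finitely many pairs $(n,r)$, all with $r\le17$,
are not covered.
\end{abstract}

\section{Introduction}

For $x\in\Z^n$ write $\|x\|_1=\sum_i|x_i|$, and let
$B_n(r)=\{x\in\Z^n:\|x\|_1\le r\}$. We use the falling factorials
$(x)_j=x(x-1)\cdots(x-j+1)$, with $(x)_0=1$. A set
$\mathcal C\subseteq\Z^n$ of centres is a perfect Lee code of radius $r$ if
\begin{equation}\label{eq:tiling}
 \Z^n=\bigsqcup_{x\in\mathcal C}\bigl(x+B_n(r)\bigr).
\end{equation}

Golomb and Welch~\cite{GW} found such codes for $n\le2$ and for $r=1$, and
conjectured that no other positive parameters occur. Dimensions three to
five were settled in~\cite{GMP,Horak}. Radii large compared with the
dimension were treated by Post~\cite{Post}, Lepist\"o~\cite{Lepisto},
Horak and Kim~\cite{HK}, and Zhang and Zhou~\cite{ZZ}; the best of these
bounds reach $2n\approx r^2$. Leung and Zhou~\cite{LZ} excluded lattice
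tilings of radius two. Chen, Huang and Luo then proved the whole
conjecture, both for lattices~\cite{CHLlattice} and for arbitrary
centres~\cite{CHL}. The hardest cases in~\cite{CHL} are
$2n\equiv0,-1\pmod{r+1}$. They are handled there by explicit symmetric
functions whose positivity requires extensive coefficient computations.
We prove the following without such computations.

\begin{theorem}\label{thm:main}
There is an absolute constant $n_0$ such that no tiling~\eqref{eq:tiling}
exists in either of the following ranges:
\begin{enumerate}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}
\item $r\ge18$ and $n\ge3$;
\item $2\le r\le17$ and $n\ge n_0$.
\end{enumerate}
\end{theorem}

Theorem~\ref{thm:main} is weaker than the main theorem of~\cite{CHL}. It
omits the finitely many pairs with $2\le r\le17$ and $3\le n<n_0$, for
which we have not found a simpler proof, and we have not computed $n_0$.
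No result of~\cite{CHLlattice,CHL} is assumed below.

We first append a parity bit to the code. A rank argument bounds $n$ from
below, and a second moment leaves three residues of $2n$ modulo $r+1$.
The nearest neighbours of a codeword form a Steiner system of multisets.
In each remaining residue class, integrality gives a lower bound for the
number of blocks through a suitable multiset of size $r+1$. We show that
the average number is smaller. The deficit comes from the parity bit,
which is the only letter that cannot be repeated.

Several ingredients come from earlier work and are reproved here. From
\cite{CHLlattice,CHL} we take the invariant averaging, the partition of
directions at a boundary point, Lemma~\ref{lem:subwords}, the
second-moment test, the integrality bound just mentioned, and the joint
use of distances $2r+1$ and $2r+2$. Lemma~\ref{lem:fisher} adapts Bose's
proof of Fisher's inequality~\cite{Bose}; Zhang and Zhou~\cite{ZZ} applied
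this rank argument to Lee codes. Section~\ref{sec:two} is an asymptotic
version of the radius-two argument of~\cite{CHL}, whose moduli three and
five go back to~\cite{LZ}. The main new steps are
Lemmas~\ref{lem:subtract} and~\ref{lem:contract}.

Section~\ref{sec:prelim} introduces the extended code, and
Section~\ref{sec:geometry} restricts the dimension and its residue.
Section~\ref{sec:contact} excludes the radii $r\ge18$, and
Section~\ref{sec:small} treats the smaller radii in large dimensions.

\section{Preliminaries}\label{sec:prelim}

Assume~\eqref{eq:tiling} with $n\ge3$ and $r\ge2$. Put $N=2n$, and let
$c\in\{0,\ldots,r\}$ be the residue of $N$ modulo $r+1$.

Let $\Gamma=\Z^n\times\Z/2\Z$. Its \emph{letters} are the $N$
\emph{ordinary} letters $\pm e_i$ and the generator $o$ of $\Z/2\Z$. We
regard $x\in\Gamma$ as a \emph{word}: a multiset of letters that contains
no pair $e_i,-e_i$ and contains $o$ at most once. Write $|x|$ for its
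size, $s(x)$ for its number of distinct ordinary letters, and $x\le y$
for inclusion. The distance between two words is
$|x-y|=|x|+|y|-2|x\cap y|$.

The \emph{codewords} are the points $(x,\|x\|_1\bmod2)$ with
$x\in\mathcal C$. They have even size. Distinct centres are at distance
at least $2r+1$, so distinct codewords are at distance at least $2r+2$.
By~\eqref{eq:tiling} and parity, every $p\in\Gamma$ with
$|p|\equiv r\pmod2$ is within distance $r$ of exactly one codeword.

A \emph{hole} is a point $z$ at distance $r+1$ from some codeword. Its
\emph{spokes} are the words $d-z$ of size $r+1$, with $d$ a codeword. The
\emph{blocks} at a codeword $d$ are the words $d'-d$ of size $2r+2$, with
$d'$ a codeword.

\begin{lemma}\label{lem:partition}
At each hole, every letter lies in exactly one spoke. At each codeword,
every word of size $r+2$ lies in exactly one block.
\end{lemma}
\begin{proof}
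No codeword is within distance $r$ of a hole $z$. Thus $d-z$ is a spoke
containing the letter $a$ exactly when $|d-z-a|\le r$, and there is one
such $d$. If $|T|=r+2$, then $d'-d$ is a block containing $T$ exactly when
$|d'-d-T|\le r$, and there is one such $d'$.
\end{proof}

Let $\sigma_k$ count the vectors of norm $k$ in $\Z^n$, with $\sigma_k=0$
for $k<0$.

\begin{lemma}\label{lem:shells}
For $k\ge1$,
\begin{equation}\label{eq:shell}
 k\sigma_k=N\sigma_{k-1}+(k-2)\sigma_{k-2},\qquad
 \sigma_{k-1}/\sigma_k\le k/N.
\end{equation}
The average of $r-s(v)$ over the vectors $v\in\Z^n$ of norm $r$ is
$\delta:=(r-1)\sigma_{r-1}/\sigma_r$.

Let $a,a'$ be ordinary letters on different axes, and let $i,j\ge1$.
Exactly $\sigma_k$ words of size $i+k$ contain $ia$. The number $\tau_k$
of words of size $i+j+k$ containing $ia+ja'$ satisfies
$\tau_k+\tau_{k-1}=\sigma_k$.
\end{lemma}
\begin{proof}
The series $\Phi=\sum\sigma_ku^k=((1+u)/(1-u))^n$ satisfies
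$(1-u^2)\Phi'=N\Phi$, which gives~\eqref{eq:shell}. There are
$2^s\binom ns\binom{r-1}{s-1}$ vectors of norm $r$ with $s(v)=s$, and
$(r-s)\binom{r-1}{s-1}=(r-1)\binom{r-2}{s-1}$. This gives $\delta$.
Finally, $o$ contributes a factor $1+u$, and an axis with a prescribed
letter contributes $1/(1-u)$. The last two counts therefore have
generating functions $\Phi$ and $\Phi/(1+u)$.
\end{proof}

\begin{lemma}\label{lem:subwords}
Let $A_k(w)$ count the subwords of size $k$ of a word $w$ of size $M$. If
$0\le k\le\min(j,M-j)$, then $A_j(w)/\binom Mj\le A_k(w)/\binom Mk$.
\end{lemma}
\begin{proof}
For every word, the sequence $A_k$ is symmetric and unimodal, since it is
the rank sequence of a product of chains~\cite{BTK}. Count the letters
inside subwords of size $k+1$ and outside subwords of size $k$:
\[
 (k+1)A_{k+1}(w)=\sum_{iy\le w}A_{k+1-i}(w-iy),\qquad
 (M-k)A_k(w)=\sum_{iy\le w}A_k(w-iy).
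\]
Here $y$ is a letter and $i\ge1$. If $2k+1\le M$, then $k+1-i\le k$ and
$(k+1-i)+k\le M-i$, so the first sum is termwise at most the second.
Hence $A_k(w)/\binom Mk$ is nonincreasing up to the middle, and symmetry
finishes the proof.
\end{proof}

An abelian group has a translation-invariant mean on its bounded
functions~\cite{Day}. Let $\M$ be such a mean on $\Gamma$, rescaled so
that the indicator of the codewords has mean one. By invariance, bounded
configurations with a marked hole and a marked codeword may be counted at
either mark. In particular, each word of size $r+1$ occurs as a spoke with
mean one. Counting the spokes that contain $o$ shows that the holes have
mean $\sigma_r$. For a function $\phi$ on the holes, extended by zero, put
$\E\phi=\M\phi/\sigma_r$, and let $\Prob$ be the associated finitely
additive probability.

At a hole, let $F+1$ be the number of spokes, and let $m_a$ be the
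multiplicity of the letter $a$ in its spoke. Lemma~\ref{lem:partition}
gives
\begin{equation}\label{eq:Z}
 Z:=\sum_a(m_a-1)=(r+1)(F+1)-(N+1)\equiv r-c\pmod{r+1}.
\end{equation}
Put $P_j=\sigma_{r-j}/\sigma_r$. For ordinary $a$ and $i\ge1$,
Lemma~\ref{lem:shells} gives
\begin{equation}\label{eq:means}
 \Prob(m_a\ge i)=P_{i-1},\qquad
 \E F=\frac{\sigma_{r+1}}{\sigma_r},\qquad
 \E Z=N\sum_{j\ge1}P_j=r+\delta,
\end{equation}
where the last equality is the sum of the recurrence~\eqref{eq:shell} over
$1\le k\le r$.

\section{Geometric reduction and boundary moments}\label{sec:geometry}

\subsection{A lower bound for the dimension}

\begin{lemma}\label{lem:fisher}
Let $n\ge4$, let $d$ be a codeword, and let $v\in\Z^n$ have norm $r$ and
$s(v)\le n-2$. Put $p=d-v$. Then $n\ge r+1$, and for at least
$N-r-2-s(v)$ letters $y$ the point $p+y$ is a hole with $F\ge r+1$.
\end{lemma}
\begin{proof}
Call a letter \emph{outward} if it does not occur in $v$. There are
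$m=N+1-s(v)\ge7$ of them, including $o$. A \emph{line} is a word $d'-p$ of
size $r+2$, with $d'$ a codeword. By the minimum distance, lines contain
only outward letters. If $T$ is a word of size two in outward letters,
then $|T-v|=r+2$, so Lemma~\ref{lem:partition} at $d$ shows that $T$ lies
in exactly one line. In particular, two lines share at most one letter.
For outward $y$, the point $p+y$ is a hole whose spokes are $v-y$ and the
words $L-y$ for the lines $L$ containing $y$. Its value of $F$ is
therefore the number $F_y$ of these lines.

There is an opposite pair of outward letters not containing $y$, so
$F_y\ge2$. If $y$ and $-y$ are distinct outward letters, each other
outward letter is determined by the lines joining it to $y$ and to $-y$.
Then $F_yF_{-y}\ge m-2\ge5$, and so $(F_y-1)(F_{-y}-1)>1$. Hence the
quadratic form
\[
 \sum_L\Bigl(\sum_{y\in L}\alpha_y\Bigr)^2
 =\Bigl(\sum_y\alpha_y\Bigr)^2+\sum_y(F_y-1)\alpha_y^2
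  -2\sum_{\{y,-y\}}\alpha_y\alpha_{-y}
\]
is positive definite. Here the inner sum on the left is over distinct
letters, and the last sum is over opposite outward pairs. It follows that
there are at least $m$ lines.

A line with a repeated letter contains $2y$ for one of the $m-1$ ordinary
outward letters $y$, so there are at most $m-1$ such lines. Thus some line
$L$ has $r+2$ distinct letters, and $n\ge r+1$. Each of the $m-r-2$
outward letters $y\notin L$ is joined by distinct lines to the letters of
$L$ other than $-y$. Therefore $F_y\ge r+1$.
\end{proof}

\begin{lemma}\label{lem:dimension}
If $r\ge18$, then $N\ge r^2+2r-2$.
\end{lemma}
\begin{proof}
Opposite letters lie in different spokes. So $F\ge1$ always, and $F\ge2$
if the spoke containing $o$ misses an axis. If $n=3$, then
$\sigma_r=4r^2+2$, and $12r-6$ vectors of norm $r$ miss an axis. Now
\eqref{eq:means} gives $8r+4=\sigma_{r+1}-\sigma_r\ge12r-6$, which is
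false.

Hence $n\ge4$, and Lemma~\ref{lem:fisher} with $v=re_1$ gives $N\ge2r+2$.
The count in that lemma now holds for every $v$ of norm $r$: the only
exception to its hypothesis has $n=r+1$ and $s(v)=r$, where the asserted
count is zero. A hole has at most $N+1$ representations $p+y$. Averaging
over $v$ gives $(N+1)\Prob(F\ge r+1)\ge N-2r-2+\delta$.

Suppose $N\le r^2+2r-3$. We have $Z\ge0$, and $Z\ge r^2+3r+1-N>0$ when
$F\ge r+1$. Since $\delta\le r(r-1)/N\le r^2/(N+1)$,
\begin{equation}\label{eq:dimension}
 (N-2r-2+\delta)(r^2+3r+1-N)\le(N+1)(r+\delta)\le r(N+r+1).
\end{equation}
If $N\le2r+6$, then~\eqref{eq:shell} gives
$\delta\ge r(r-1)/(N+r)\ge5$. The left side of~\eqref{eq:dimension} is
then at least $5(r^2+r-5)$ and the right side at most $3r^2+7r$, a
contradiction. For $2r+7\le N\le r^2+2r-3$, the function
\[
 (N-2r-2)(r^2+3r+1-N)-r(N+r+1)
\]
is concave in $N$. Its endpoint values $2r^2-3r-30$ and $r^2-3r-20$ are
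positive, again contradicting~\eqref{eq:dimension}.
\end{proof}

\subsection{The intermediate remainders}

\begin{lemma}\label{lem:pair}
If $a\ne a'$ are ordinary letters, $i,j\ge2$ and $i+j\le r+2$, then
\[
 \Prob(m_a\ge i,\ m_{a'}\ge j)\le P_{i-1}\,(r)_{j-1}/N^{j-1}.
\]
\end{lemma}
\begin{proof}
Put $k=r+2-i-j$, $T=ja'-ia$ and $C=(r)_{j-1}/(r+1-i)_{j-1}\ge1$. Suppose
$x\ge ia$ and $x'\ge ja'$ are different spokes. At the codeword of $x$,
the word $w=x'-x$ is a block containing $T$, and the hole is determined by
the subword $-x+ia$ of $w-T$, of size $r+1-i$. By
Lemma~\ref{lem:subwords}, the number of these configurations at a codeword
is at most
\[
 \sum_{w\ge T}A_{r+1-i}(w-T)\le C\sum_{w\ge T}A_k(w-T).
\]
By Lemma~\ref{lem:partition}, the last sum counts the words of size $r+2$
containing $T$. It equals $\sigma_k$ if $a'=-a$, and $\tau_k$ otherwise.
Only in the second case can one spoke contain both $ia$ and $ja'$, and
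this has mean $\tau_{k-1}$. In both cases the probability is at most
$C\sigma_k/\sigma_r$. Finally,~\eqref{eq:shell} gives
$\sigma_k\le\sigma_{r+1-i}(r+1-i)_{j-1}/N^{j-1}$.
\end{proof}

Truncating the multiplicities at three keeps the second moment short. Put
\[
 Y=\sum_a\bigl(\min(m_a,3)-1\bigr),\qquad
 q(y)=(y-r+c)(y-2r-1+c),\qquad \eta=\frac{r(r-1)}N.
\]

\begin{lemma}\label{lem:variance}
Let $r\ge4$ and $N\ge r^2$. Then $\E Y=r+\xi$ with
$\eta(1-r/N)\le\xi\le\eta$, and
\begin{equation}\label{eq:variance}
 -\eta^2\le\E q(Y)\le r+\xi+\eta+\eta^2-(c+\xi)(r+1-c-\xi).
\end{equation}
Consequently, if $1\le c\le r-2\eta$, then $r\le3+4\eta$.
\end{lemma}
\begin{proof}
Note that $\eta<1$. By~\eqref{eq:shell},
$k/(N+1)\le\sigma_{k-1}/\sigma_k\le k/N$ for $1\le k\le r$, and
$NP_1=r-(r-2)P_2$. Thus $\E Y=N(P_1+P_2)=r+\xi$ with $\xi=(N-r+2)P_2$.
Moreover $NP_2\le\eta$, and
$\xi\ge\eta N(N-r+2)/(N+1)^2\ge\eta(1-r/N)$.

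By~\eqref{eq:Z}, $Z$ is congruent to both roots of $q$ modulo $r+1$. If
$q(Y)<0$, then $Z\ge Y$ is at least the larger root. Hence
$q(Y)\ge-r(Z-Y)$ at every hole. The lower bound in~\eqref{eq:variance}
follows from
\begin{equation}\label{eq:truncation}
 \E(Z-Y)=N\sum_{j\ge3}P_j\le\eta\,\frac{r-2}{N-r+2}\le\frac{\eta^2}r.
\end{equation}

Expand $Y^2$, and apply Lemma~\ref{lem:pair} with $i,j\in\{2,3\}$ to the
pairs of distinct letters:
\[
 \E Y^2\le\E Y+2NP_2+(1-1/N)(r+\eta)\,\E Y.
\]
Since $(1-1/N)(r+\eta)-\E Y\le-(1-\eta)r/N$ and $\E Y\ge r$, the variance
of $Y$ is at most $r+\xi+2\eta-(1-\eta)\eta$. This gives the upper bound.

If $1\le c\le r-2\eta$, then $(c+\xi)(r+1-c-\xi)\ge(1+\xi)(r-\xi)$. Using
$(r-2)\xi\ge(r-2)\eta-\eta^2$, we obtain from~\eqref{eq:variance}
\[
 0\le\eta+2\eta^2+\xi^2-(r-2)\xi\le\eta(3+4\eta-r).\qedhere
\]
\end{proof}

\section{Contact identities and large radii}\label{sec:contact}

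In this section we use only the blocks at one fixed codeword. Assume
$N>4r+4$, and let $\theta$ be any number with $r/(N-2r+2)\le\theta<1$.

\subsection{The counting identity}

The \emph{type} of a word is its orbit under the signed permutations of
the $n$ axes. It is given by the multiplicities of the ordinary letters,
called its parts, and by the presence or absence of $o$. If a type $\nu$
has $s$ parts, of which $u$ equal one, define its
\[
 \text{\emph{level} }\lambda=|\nu|-r-2,\qquad
 \text{\emph{height} }h=s-\lambda,\qquad
 \text{\emph{reserve} }u-\lambda.
\]
Write $\nu\cup i$ for the type with a new part $i$, $\nu+i\epsilon_j$ for
the type whose $j$th part is increased by $i$, and $\nu+o$ for the type
with $o$ adjoined. Terms involving $\nu+o$ are omitted if $\nu$ already
contains $o$.

Let $\beta(\nu)$ be the average number of blocks containing a word of type
$\nu$. It equals one at level zero and vanishes above level $r$. A block
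containing a word $T$ of type $\nu$ has $r-\lambda$ further letters.
Counting them with multiplicity and averaging over $T$ gives
\begin{equation}\label{eq:count}
 (r-\lambda)\beta(\nu)=\beta(\nu+o)
 +\sum_{i\ge1}\Bigl[(N-2s)\beta(\nu\cup i)
 +\sum_{j=1}^s\beta(\nu+i\epsilon_j)\Bigr].
\end{equation}
For $0\le\lambda\le r$, normalize $\beta$ by
\[
 \beta(\nu)=g(\nu)\prod_{l=0}^{\lambda-1}\frac{r-l}{N-2h-2l},
\]
and put $\pi_i(h)=\prod_{l=1}^i(N-2h+2l)$. For $0\le\lambda<r$,
equation~\eqref{eq:count} becomes
\begin{equation}\label{eq:recursion}
 g(\nu\cup1)=g(\nu)-\sum_{i=1}^{r-\lambda}R_i(\nu),
\end{equation}
where
\begin{equation}\label{eq:R}
 R_i(\nu)=\frac{(r-\lambda-1)_{i-1}}{\pi_i(h)}
 \Bigl[(r-\lambda-i)\,g\bigl(\nu\cup(i+1)\bigr)
 +\sum_{j=1}^sg(\nu+i\epsilon_j)+\mathbf1_{i=1}\,g(\nu+o)\Bigr].
\end{equation}
The first term is omitted when $i=r-\lambda$. To verify this, note that
$\nu\cup1$ has the same height and reserve as $\nu$. Every type in $R_i$
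has height $h-i$; the first has level $\lambda+i+1$ and the others have
level $\lambda+i$. We record four properties.

\begin{enumerate}
\renewcommand{\labelenumi}{(\alph{enumi})}
\item A type with nonnegative reserve has $0\le g\le1$. Indeed, it arises
from a type of level zero by adjoining unit parts, and
$g(\nu\cup1)\le g(\nu)$.
\item If $\nu$ has reserve at least $k$, the types in $R_i(\nu)$ have
reserve at least $k-i-1$.
\item If $h\le r$, the first coefficient in $R_i$ is at most $\theta^i$,
and all its coefficients sum to at most $2\theta^i$. This holds because
$\pi_i(h)\ge(r/\theta)^i$, and the coefficients in the bracket sum to at
most $r+h$.
\item $R_i(\nu)$ is nonincreasing in $i$. It is a fixed multiple of the
corresponding terms of~\eqref{eq:count}, and enlarging a word cannot
increase the number of blocks containing it.
\end{enumerate}
If $h\le r$ and $\nu$ has reserve at least $k\ge2$, these properties give
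$0\le R_i\le2\theta^{\min(i,k-1)}$. Hence
\begin{equation}\label{eq:lower}
 g(\nu\cup1)\ge g(\nu)-\frac{2\theta}{1-\theta}-2r\theta^{k-1}.
\end{equation}

Call two types \emph{similar} if they have the same size and number of
parts, and both or neither contain $o$. For similar types, the sums
\eqref{eq:R} have equal coefficients, and corresponding terms involve
similar types.

\subsection{Integrality and comparison of types}

Suppose $N\equiv\ell\pmod{r+1}$ with $2\le\ell\le r+1$, and put
\begin{equation}\label{eq:munu}
 \mu=(r+2-\ell,1^{\ell-1}),\qquad \nu_0=(r+2-\ell,2,1^{\ell-2}).
\end{equation}
Then $|\mu|=r+1$, the type $\nu_0$ has level zero and height $\ell$, and
$\mu\cup2=\nu_0\cup1$. Define $R_i'$ from $R_i(\nu_0)$ by replacing
$\nu_0\cup(i+1)$ with $\mu\cup(i+2)$ and $\nu_0+i\epsilon_j$ with
$\mu+(i+1)\epsilon_j$, leaving the term $\nu_0+o$ unchanged. Each type is
replaced by a similar one. Properties~(b) and~(d) also hold for $R_i'$,
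with $k$ a lower bound for the reserve of $\nu_0$.

\begin{lemma}\label{lem:subtract}
With this notation,
\begin{equation}\label{eq:key}
 g(\nu_0+o)\le\pi_1(\ell)\sum_{i=1}^r\bigl(R_i'-R_i(\nu_0)\bigr).
\end{equation}
\end{lemma}
\begin{proof}
In~\eqref{eq:count} for $\mu$, the terms of level zero sum to $N-\ell+1$.
Thus~\eqref{eq:count} for $\mu$ and for $\nu_0$ reads
\begin{align*}
 (r+1)\beta(\mu)&=N-\ell+1+(N-2\ell)\beta(\mu\cup2)
                  +r\sum_iR_i'-\beta(\nu_0+o),\\
 r&=(N-2\ell)\beta(\nu_0\cup1)+r\sum_iR_i(\nu_0).
\end{align*}
Since $\mu\cup2=\nu_0\cup1$, subtraction gives
\[
 (r+1)\beta(\mu)-(N-\ell+r+1)
 =r\sum_i\bigl(R_i'-R_i(\nu_0)\bigr)-\frac{r\,g(\nu_0+o)}{\pi_1(\ell)}.
\]
A word of type $\mu$ has $N-\ell+1$ extensions by one letter. Each lies in
a block, and a block contains at most $r+1$ of them. As $r+1$ divides
$N-\ell$, the word lies in at least $(N-\ell)/(r+1)+1$ blocks. The left
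side is therefore nonnegative.
\end{proof}

The next lemma shows that the right side of~\eqref{eq:key} is small. Put
$\rho=0.64$.

\begin{lemma}\label{lem:contract}
Let $r\ge18$ and $N\ge r^2+2r-2$. If $\nu,\nu'$ are similar types of level
$\lambda\in[0,r]$ and height at most $r$, both with reserve at least
$k\ge0$, then
\[
 |g(\nu)-g(\nu')|\le2^{\lambda-1}\rho^{k-3}.
\]
\end{lemma}
\begin{proof}
Take $\theta=1/r$. We use induction on $k$, and for fixed $k$ on
$\lambda$. At level zero the difference vanishes. For $k\le3$ and
$\lambda\ge1$, the bound follows from~(a).

Let $k\ge4$, and let $\nu,\nu'$ be as stated, with $\lambda<r$. For $i<k$,
properties (b), (c) and the induction on $k$ give
\[
 |R_i(\nu)-R_i(\nu')|\le
 \theta^i\bigl(2^{\lambda+i}+2^{\lambda+i-1}\bigr)\rho^{k-i-4}.
\]
For each of the at most $r$ indices $i\ge k$, both terms lie in
$[0,2\theta^{k-1}]$. Summing the geometric series yields
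\begin{equation}\label{eq:contract}
\begin{split}
 \sum_i|R_i(\nu)-R_i(\nu')|
 &\le\Bigl(\frac{6\cdot2^{\lambda-1}}{\rho(r\rho-2)}
        +\frac2{r(r\rho)^{k-3}}\Bigr)\rho^{k-3}\\
 &\le\bigl(0.99\cdot2^{\lambda-1}+0.01\bigr)\rho^{k-3},
\end{split}
\end{equation}
because $r\rho\ge11.52$. By~\eqref{eq:recursion}, we obtain
$|g(\nu\cup1)-g(\nu'\cup1)|\le2^\lambda\rho^{k-3}$; when $\lambda=0$ this
uses $g(\nu)=g(\nu')$. Every type of level $\lambda+1$ and nonnegative
reserve has a unit part, so the induction is complete.
\end{proof}

\begin{lemma}\label{lem:large}
There is no tiling with $r\ge18$ and $n\ge3$.
\end{lemma}
\begin{proof}
Lemma~\ref{lem:dimension} gives $N\ge r^2+2r-2$. Then $\eta<1$, and
Lemma~\ref{lem:variance} excludes $1\le c\le r-2$. Hence we may take
$\ell\in\{r-1,r,r+1\}$ in~\eqref{eq:munu}, and $\nu_0$ has reserve at
least $k=r-3$. Take $\theta=1/r$.

The type $\nu_0+o$ has level one, height at most $r$, and reserve at least
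$r-4$. By~\eqref{eq:lower}, the left side of~\eqref{eq:key} is at least
$1-2/(r-1)-2r^{6-r}>0.88$.

On the right side, the terms involving $\nu_0+o$ cancel. We have
$\pi_i(\ell)/\pi_1(\ell)\ge r^{2i-2}$ and $r-i+\ell\le2r$. So the
remaining coefficients of $\pi_1(\ell)R_i(\nu_0)$ obey the bounds in~(c)
multiplied by $r^2$. All types that occur have height at most $r$.
Lemma~\ref{lem:contract} and the calculation~\eqref{eq:contract}, with
$\lambda=0$, therefore bound the right side by
\[
 0.505\,r^2\rho^{r-6}\le0.505\cdot18^2\cdot0.64^{12}<0.78.
\]
This contradicts~\eqref{eq:key}.
\end{proof}

\section{Small radii in large dimensions}\label{sec:small}

From now on $r$ is fixed and $N\to\infty$; implied constants depend only
on $r$. We need the dilation lemma of Tijdeman~\cite{Tijdeman} and
Szegedy~\cite{Szegedy}; see also~\cite{HK}.

\begin{lemma}\label{lem:dilation}
If a finite set $B$ tiles $\Z^n$ with centre set $\mathcal C$, and the
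prime $p$ does not divide $|B|$, then $\{pb:b\in B\}$ tiles with the same
centre set.
\end{lemma}
\begin{proof}
Let $f=\mathbf1_{\mathcal C}$, and let $\mathsf B,\mathsf B'$ denote
convolution with the indicators of the two sets. Then
$\mathsf B'f\equiv\mathsf B^pf=|B|^{p-1}\equiv1\pmod p$, so
$\mathsf B'f\ge1$. Since $\mathsf B(\mathsf B'f)=\mathsf B'1=|B|$,
equality holds everywhere.
\end{proof}

The number $|B_n(r)|$ is odd. Hence distinct centres never differ by $2v$
with $\|v\|_1\le2r$.

\subsection{Radii at least three}

\begin{lemma}\label{lem:sparse}
At each codeword, only $O(N^2)$ blocks have at most two letters of odd
multiplicity. Only $O(N^2)$ blocks contain a word of size $r+2$ with at
most two distinct ordinary letters.
\end{lemma}
\begin{proof}
Write the ordinary part of a block as $u+2v$, where $u$ is the sum of its
ordinary letters of odd multiplicity. If $u=0$, then $|v|=r+1\le2r$, which
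is impossible. Thus $|v|\le r$, and so $u$ determines the block. This
proves the first assertion. The second follows from
Lemma~\ref{lem:partition}.
\end{proof}

\begin{lemma}\label{lem:three}
For fixed $r\ge3$ and sufficiently large $n$, there is no tiling.
\end{lemma}
\begin{proof}
If $r\ge4$ and $\eta<1/4$, Lemma~\ref{lem:variance} excludes
$1\le c\le r-1$. If $r=3$, then $c$ is even. The proof
of~\eqref{eq:variance} still applies with an error $O(1/N)$, once the
probability for $i=j=3$ is bounded by that for $(i,j)=(3,2)$. For $c=2$ it
gives $0\le3-4+O(1/N)$, which is false. So $c\in\{0,r\}$ in all cases, and
$c=r$ forces $r$ to be even.

\emph{The cases $(r,c)\ne(4,4)$.}
Use~\eqref{eq:key} with $\ell=r+1$ or $\ell=r$, and take
$\theta=r/(N-2r+2)$. The reserve $k$ of $\nu_0$ is $r$ or $r-2$,
respectively, so $k\ge3$. By (a), (b) and (d), we have
$\pi_1(\ell)R_i'=O(1/N)$ for $i\ge2$, and the types in $R_1'$ have
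$g\le1$. The coefficients of $\pi_1(\ell)R_1(\nu_0)$ are bounded. It
therefore suffices to show that every type in $R_1(\nu_0)$, including
$\nu_0+o$, has $g=1-O(1/N)$. Then~\eqref{eq:key} reads $1\le O(1/N)$.

By~\eqref{eq:lower}, this estimate holds for those of reserve at least
two. That covers all of them unless $r=3$, where $(2,2,1,1)$ and
$(2,2,1,1,1)$ remain. For $r=3$, consider a block containing a word of
type $(2,2,1)$. Unless it has type $(2,2,1^4)$, it contains a word of type
$(3,2)$, $(2,2)+o$ or $(2,2,2)$. In the last case it has at most two odd
multiplicities. By Lemma~\ref{lem:sparse}, there are $O(N^2)$ such blocks.
There are $N^3/2+O(N^2)$ words of type $(2,2,1)$, so all but a proportion
$O(1/N)$ of them lie in a block with three further distinct ordinary
letters. This gives $g=1-O(1/N)$ for the two remaining types.

\emph{The case $(r,c)=(4,4)$.}
Here $5\mid Z$ and $q(Y)=Y(Y-5)$. Since $\sigma_4=N^4/24+O(N^3)$,
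\eqref{eq:variance} and~\eqref{eq:truncation} give
\begin{equation}\label{eq:four}
 \M\bigl(Y(Y-5)\bigr)\le\tfrac52N^3+O(N^2),\qquad \M(Z-Y)=O(N^2).
\end{equation}
Let the \emph{shape} of a word list all its multiplicities, counting $o$
as a part one. Let $W$ be the number of spokes of shape $(2,2,1)$, so that
$\M W=N^3/2+O(N^2)$. A hole with an ordered pair of distinct spokes
$x,x'$ corresponds to a codeword with a block $x'-x$ and a subword $-x$ of
size five. If both spokes have shape $(2,2,1)$, the block contains a word
of shape $(2,2,2,2)$ or $(4,2)$. Lemma~\ref{lem:sparse} therefore gives
$\M(W(W-1))=O(N^2)$.

A block containing a word of shape $(2,2,2)$ has shape $(2^3,1^4)$ or
$(3,2^2,1^3)$, unless it contains $(4,2)$ or $(3,3)$ or has at most two
odd multiplicities. Each of those two shapes contains exactly one such
word. By Lemmas~\ref{lem:partition} and~\ref{lem:sparse}, there are thus
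$N^3/6+O(N^2)$ blocks of these shapes. Choose a subword of shape $(2,2,1)$
whose single letter is a unit part of the block, and record the
contribution of its complement to $Y$. The totals for the two shapes are
$3\cdot4=12$ and $(2+1+1)\cdot3=12$. Hence
$\M(W(Y-2))\ge2N^3-O(N^2)$, and so $\M(W(Y-5))\ge N^3/2-O(N^2)$.

Finally, at every hole,
\[
 (Y-5)(Y-10W)\ge-50W(W-1)-7(Z-Y).
\]
Indeed, the left side is always at least $-25W(W-1)-25/4$, and it is
nonnegative if $W\le1$ and $Y=Z$. Taking means gives
$\M(Y(Y-5))\ge5N^3-O(N^2)$, contrary to~\eqref{eq:four}.
\end{proof}

\subsection{Radius two and completion of the proof}\label{sec:two}

\begin{lemma}\label{lem:two}
For $r=2$ and sufficiently large $n$, there is no tiling.
\end{lemma}
\begin{proof}
We work in $\Z^n$. Let $f=\mathbf1_{\mathcal C}$, and now let $\M$ be an
invariant mean on $\Z^n$ scaled so that $\M f=1$. Then
$\M1=V:=|B_n(2)|=N^2/2+N+1$. With $a$ ranging over the vectors
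$\pm e_i$, put
\[
 S_j\phi(z)=\phi(z)+\sum_a\phi(z+ja),\qquad
 t_j=S_jf,\qquad G=S_1t_2,\qquad K=S_1t_4.
\]
The operator $S_j^2+S_{2j}-N$ is twice convolution with the ball dilated
by $j$. By Lemma~\ref{lem:dilation},
\begin{equation}\label{eq:star}
 S_jt_j=2+Nf-t_{2j},\qquad t_j\in\{0,1\}\qquad(j=1,2,4).
\end{equation}
It follows that $S_1^3f=2(N+1)+Nt_1-G$ and
$S_1^4f=2(N+1)^2+(N^2+N)f-2Nt_2-t_4$. Since $S_1^p\equiv S_p\pmod p$ for
primes $p$,
\begin{align}
 G+t_3&\equiv2(N+1)+Nt_1\pmod3,\label{eq:mod3}\\
 K+t_5&\equiv2(N+1)^3+(N^2+N)t_1-2NG\pmod5.\label{eq:mod5}
\end{align}

For $i,j\in\{2,4\}$, invariance and~\eqref{eq:star} give
\[
 \M(S_1t_i\cdot S_1t_j)=2(N+1)^2+N\M(t_it_j)-\M(f\cdot S_2S_iS_jf).
\]
Dilation by two gives $\M(ft_j)=\M(t_2t_4)=1$, and $\M(t_j^2)=N+1$. Two of
the indices $2,i,j$ coincide, so~\eqref{eq:star} puts the last mean
between $0$ and $3N+2$. Thus
\begin{equation}\label{eq:moments}
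\begin{gathered}
 \M G=\M K=(N+1)^2,\qquad \M(GK)=2N^2+O(N),\\
 \M(G^2),\ \M(K^2)\in[3N^2+2N,\ 3N^2+5N+2].
\end{gathered}
\end{equation}

\emph{The case $3\mid N$ or $5\mid N$.}
Put $(p,H)=(3,G)$ if $3\mid N$, and $(p,H)=(5,K)$ otherwise. Then
$V\equiv1\pmod p$, so $t_p\le1$, and $H+t_p\equiv2\pmod p$. Hence
\[
 (H-1)(H-2)\le(\max H-1)(H+t_p-2).
\]
The left side has mean at least $N^2-2N-1$, whereas $\M(H+t_p-2)=N$.
Therefore $\max H\ge N-1$.

Let $p=3$. The value $G(z)$ counts representations of centres as
$z+2y+y'$ with $\|y\|_1,\|y'\|_1\le1$. It is one at a centre and two next
to a centre. At other points, each centre is counted at most once, and at
most one is at distance two. Those at distance three use disjoint sets of
signed directions, two each with at most one exception, since $t_3\le1$.
So $G\le n+1<N-1$, a contradiction.

Let $p=5$. As $K=S_4t_1\le N+1$ and $K\equiv1,2\pmod5$, some $z$ has
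$K(z)=N+1$. Thus $t_1(z)=t_1(z+4a)=1$ for all $a$, which gives $G(z)\ge1$
and $G(z+2a)\ge2$. By~\eqref{eq:star}, $S_2G+K=2(N+1)+Nt_1$, so
$S_2G(z)=2N+1$ and all these inequalities are equalities. Consequently $z$
is a centre and $t_1(z+2a)=0$. Since $3\nmid N$,
congruence~\eqref{eq:mod3} gives $t_3(z+2a)>0$. There is thus a centre
$z+2a+3a'$ with $a'$ a unit vector, and $t_1(z+2a+2a')=1$. Now
$G(z+2a)=2$ forces $a'=\pm a$. So $z+5a$ or $z-a$ is a centre, contrary to
$t_5(z)\le1$ or $t_1(z)\le1$.

\emph{The case $3\nmid N$ and $5\nmid N$.}
Use the probability mean $\E=\M/V$. Let $\varepsilon\in\{0,1\}$ be the
residue of $2(N+1)$ modulo three, and put
$Q=(G-\varepsilon)(G-\varepsilon-3)\ge-2$. The event $t_1+t_3+t_5>0$ has
probability $O(1/N)$, and $Q\ge0$ outside it by~\eqref{eq:mod3}. Since
$\E Q=O(1/N)$ by~\eqref{eq:moments}, also $\E|Q|=O(1/N)$. Let $\Omega$ be
the union of that event and $\{Q\ne0\}$. Then
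$\E((1+G^2)\mathbf1_\Omega)=O(1/N)$, and Cauchy--Schwarz gives
$\E((1+K)(1+G)\mathbf1_\Omega)=o(1)$.

The complement of $\Omega$ splits into two sets, on which $G=\varepsilon$
and $G=\varepsilon+3$. Each has probability at least $1/3-o(1)$, because
$\E G=2+o(1)$. By~\eqref{eq:moments}, $\E((K-2)(G-j))=o(1)$ for each fixed
$j$. Hence $K$ has conditional mean $2+o(1)$ on both sets.
By~\eqref{eq:mod5}, its residues modulo five on the two sets are
\[
\begin{array}{c|cccc}
 N\bmod5&1&2&3&4\\\hline
 \varepsilon=0&(1,0)&(4,2)&(3,0)&(0,1)\\
 \varepsilon=1&(4,3)&(0,3)&(2,4)&(2,3)
\end{array}
\]
Since $K\ge0$, the residues three and four are impossible. In the two
remaining entries, $(K-1)(K-5)\ge0$ outside $\Omega$, and this product is
at least $-4$ everywhere. But its mean is $-1+o(1)$
by~\eqref{eq:moments}, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Part~(i) is Lemma~\ref{lem:large}. For part~(ii), take $n_0$ to be the
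largest of the thresholds in Lemmas~\ref{lem:three} and~\ref{lem:two} for
$2\le r\le17$.
\end{proof}

\end{document}
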